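\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}\def\R{\mathbb R}
\def\A{\mathcal A}\def\C{\mathcal C}\def\D{\mathcal D}\def\G{\mathcal G}
\def\T{\mathcal T}\def\X{\mathcal X}\def\Z{\mathcal Z}\def\Sch{\mathfrak S}
\def\ve{\varepsilon}\def\p{\partial}\def\<{\langle}\def\>{\rangle}

\begin{document}

\begin{center}
{\Large\bf Pathwise Strichartz and local smoothing estimates for stochastic dispersive equations: the sharp decay condition on the noise}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

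\begin{quote}
{\small{\bf Abstract.}
We prove pathwise Strichartz and local smoothing estimates for dispersive equations with linear multiplicative noise whose coefficients are merely bounded and approach a constant at the rate $(\log|x|)^{-1/2}$. This rate is exact. For every slower rate there is a smooth noise for which the pathwise Strichartz estimates of the Schr\"odinger equation fail almost surely. We also find the optimal tails of the random constants in the homogeneous Strichartz estimates. The endpoint Strichartz estimate is obtained under a stronger Dini condition, which allows the rate $(\log|x|)^{-1-\ve}$.}
\end{quote}

\section{Introduction}

This paper deals with the equation
\begin{equation}\label{eq}
dX=iP(x,D)X\,dt+F\,dt-\mu X\,dt+X\,dW,\qquad X(0)=X_0,
\end{equation}
on $[0,T]\times\R^d$, where $P$ is a self-adjoint differential operator of order $m\ge2$ and
\[
W(t,x)=\sum_{j=1}^N\phi_j(x)\beta_j(t),\qquad \mu=\frac12|\phi|^2=\frac12\sum_{j=1}^N|\phi_j|^2,\qquad N\le\infty .
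\]
The $\beta_j$ are independent real $(\mathcal F_t)$-Brownian motions and the $\phi_j$ are complex-valued measurable functions. The datum $X_0\in L^2$ is $\mathcal F_0$-measurable and $F$ is adapted. The basic examples are the Schr\"odinger and Airy equations. In the \emph{conservative case}, ${\rm Re}\,\phi=0$, the noise is a random potential and homogeneous solutions keep their mass. The non-conservative case occurs in the theory of quantum measurement \cite{BG09}.

Strichartz estimates for \eqref{eq} are of two kinds. Estimates of moments, for a given datum, go back to de Bouard and Debussche \cite{BD99} and require only that $\phi$ be bounded \cite{BM14,H18}. A \emph{pathwise} estimate holds for all data with a single random constant. It yields a bounded solution operator for almost every path, and so makes deterministic methods available for nonlinear problems.

Pathwise estimates were proved for the Schr\"odinger equation by Barbu, R\"ockner and Zhang \cite{BRZ14}. Zhang \cite[Theorem 2.6]{Z22} established them for general $P$, with constants having moments of all orders, when $N<\infty$ and
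\begin{equation}\label{flat}
\phi_j\in C^\infty,\qquad |\p^\alpha\phi_j(x)|\le C_\alpha\<x\>^{-2}\quad(\alpha\ne0).
\end{equation}
Subsequent work treats scattering \cite{HRZ19}, critical equations \cite{Z23} and the Zakharov system \cite{HRSZ,SZZ}. These papers remove the noise by a rescaling transformation. Since this differentiates $\phi$, they need regularity of $\phi$ and decay or integrability of $\nabla\phi$. Chapouto, Li and Oh \cite{CLO} recently developed a different pathwise theory, for wave equations on tori, based on operator-valued rough paths and random tensor estimates. Work on the Schr\"odinger equation is announced there. For modulated KdV on the circle with white-in-time noise, that method loses a little regularity \cite{CGLLO}.

It is natural to ask whether pathwise estimates, like moment estimates, hold for every bounded $\phi$. We show that they do not, and we locate the threshold. Smoothness plays no role, and the decisive condition is
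\[
|\phi(x)-\phi_\infty|=O\big((\log|x|)^{-1/2}\big).
\]
For the Schr\"odinger equation only the distribution function of $|\phi-\phi_\infty|$ matters. In particular, every $\phi\in L^p\cap L^\infty(\R^d;\ell^2)$ with $p<\infty$ is allowed, endpoint estimates included.

\medskip
\noindent{\bf Notations.} We write $S(t)=e^{itP}$, and $|\cdot|_2$, $\<\cdot,\cdot\>$ for the norm and inner product of $L^2(\R^d)$. The operator norm is $\|\cdot\|$, and $\Sch^p$ is the Schatten class. For a random operator $G$, $\|G\|_\rho=(\E\|G\|^\rho)^{1/\rho}$. For an interval $I$, $\D_l(I)$ is its partition into $2^l$ equal intervals, and $I^-,I^+$ are its left and right halves. The constants $c,C>0$ may vary from line to line.

\section{Formulations of main results}

Let $W^{s,p}=\<D\>^{-s}L^p$. Let $Y_0=H^{(m-1)/2}_{-1}$ be the local smoothing space, with norm $|\Lambda u|_2$, where $\Lambda=\<x\>^{-1}\<D\>^{(m-1)/2}$. Fix a finite set $\A$ of pairs $(q,Y)$. It contains $(2,Y_0)$ and $(\infty,L^2)$, and its other members have the form $(q,W^{s,p})$ with $2\le q\le\infty$, $s\ge0$, $2\le p<\infty$. We call $(2,W^{s,p})$ an \emph{endpoint pair}. With $Y'$ the dual of $Y$ for the $L^2$ pairing, set
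\[
\X(I)=\bigcap_{(q,Y)\in\A}L^q(I;Y),\qquad \X'(I)=\sum_{(q,Y)\in\A}L^{q'}(I;Y').
\]
We use the following assumptions.
\begin{itemize}
\item[(H0)] \emph{Free estimates.} $P$ has coefficients in $C_b^\infty$ and is essentially self-adjoint on $\mathscr S$. Solutions of $\p_tu=iPu+f$ satisfy
\[
\|u\|_{\X(0,1)}\le C\big(|u(0)|_2+\|f\|_{\X'(0,1)}\big).
\]
\item[(H1)] \emph{Logarithmic decay.} There is a nonincreasing $\eta:[0,\infty)\to(0,\infty)$ such that
\[
|\phi(x)-\phi_\infty|\le\eta(|x|),\qquad \sup_{R\ge0}\eta(R)\sqrt{\log(2+R)}<\infty .
\]
Here $\phi_\infty\in\ell^2$ is constant, except that for $d=1$ it may take two values $\phi_\pm$ on $\pm x>0$. If $P=-\Delta$, the first inequality is required only for the symmetric decreasing rearrangement of $|\phi-\phi_\infty|$.
\item[(H2)] \emph{Dini condition.} $\int_1^\infty\eta(R)\,dR/R<\infty$.
\end{itemize}
Under (H0) and (H1), if $F\in\X'(0,T)$ a.s., then \eqref{eq} has a unique adapted mild solution in $C([0,T];L^2)$, because its multiplication operators are bounded.

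\begin{example}
(H0) holds for all operators satisfying (A0)--(A3) of \cite{Z22} and any finite set of their admissible triples. These include the Airy operator, $(-\Delta)^k$, and the variable coefficient Schr\"odinger operators treated there. The estimate is \cite[Lemma 5.1]{Z22}. One passes from $\dot W^{s,p}$ to $W^{s,p}$ by the inclusion $L^2\cap\dot W^{s,p}\subset W^{s,p}$ and the Christ--Kiselev lemma \cite{CK01}. For $P=-\Delta$ and $d\ge3$, the endpoint pair $(2,L^{2d/(d-2)})$ may be added \cite{KT98,MMT08}.
\end{example}

\begin{example}
Condition \eqref{flat} implies (H1) and (H2) with $\eta(R)=C\<R\>^{-1}$. If $P=-\Delta$ and $|\phi|\in L^p\cap L^\infty$ with $p<\infty$, they hold with $\eta(R)=C\<R\>^{-d/p}$.
\end{example}

Our main result is the following.

\begin{theorem}\label{main}
Assume {\rm(H0)} and {\rm(H1)}. If $\A$ contains an endpoint pair, assume also {\rm(H2)}. There are $c,C>0$ such that for every $T\ge1$ there is a random integer $\nu\ge1$, not depending on $X_0$ or $F$, with
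\begin{equation}\label{tail}
\P(\nu>n)\le e^{-cn^2/T},\qquad n\ge CT,
\end{equation}
and with the following properties.

$(i)$ For all $X_0$ and $F\in\X'(0,T)$, almost surely,
\begin{equation}\label{est}
\|X\|_{\X(0,T)}\le e^{C\nu}\big(|X_0|_2+\|F\|_{\X'(0,T)}\big).
\end{equation}
In the conservative case $e^{C\nu}$ may be replaced by $C\nu$, and for $(q_1,Y_1),(q_2,Y_2)\in\A$,
\begin{equation}\label{cons}
\|X\|_{L^{q_1}(0,T;Y_1)}\le C\nu^{1/q_1}\big(|X_0|_2+\nu^{1/q_2}\|F\|_{L^{q_2'}(0,T;Y_2')}\big).
\end{equation}

$(ii)$ Suppose that $P$ has constant coefficients and that {\rm(H1)} holds with $|\phi-\phi_\infty|+|\nabla\phi|$ in place of $|\phi-\phi_\infty|$. Then $\nu$ can be chosen so that also
\[
\|\nabla X\|_{\X(0,T)}\le e^{C\nu}\big(|X_0|_{H^1}+\|F\|_{\X'(0,T)}+\|\nabla F\|_{\X'(0,T)}\big),
\]
with $C\nu^2$ in place of $e^{C\nu}$ in the conservative case.
\end{theorem}

\begin{remark}
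By \eqref{tail}, $e^{C\nu}$ has moments of all orders. Under \eqref{flat}, the rescaling weights of \cite{Z22} act on $\X$ and $\X'$ with norms at most $Ce^{C(T+\sup|\beta|)}$. So Theorem \ref{main} gives back the estimates of \cite[Theorem 2.6]{Z22} with constants in every $L^\rho(\Omega)$. In the conservative case our constant $C\nu$ has a Gaussian tail for every $m$. The constant in \cite{Z22} contains the power $\frac32(m^2-m+4)\ge9$ of $\sup|\beta|$. Applying \eqref{est} to a countable dense set of data gives a bounded solution operator outside a single null set.
\end{remark}

To state the converse, take $F=0$. Call a random variable $\C\in[0,\infty]$ a \emph{pathwise constant} for a seminorm $\|\cdot\|_*$ if, for each deterministic $X_0$ with $|X_0|_2=1$, we have $\|X\|_*\le\C$ almost surely.

\begin{theorem}\label{sharp}
Let $P=-\Delta$, $d\ge1$ and $N=1$. Let $\eta>0$ be nonincreasing with $\sup_R\eta(R)\sqrt{\log(2+R)}=\infty$. There is a real $\gamma\in C^\infty(\R^d)$, with $|\gamma(x)|\le\eta(|x|)$ and $|\p^\alpha\gamma(x)|\le C_\alpha\eta(|x|)$, such that the following holds for every $T>0$.

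$(i)$ If $\phi=i\gamma$, $p>2$ and $q\ge1$, every pathwise constant for $\|X\|_{L^q(0,T;L^p)}$ is a.s.\ infinite.

$(ii)$ If $\phi=\gamma$, every pathwise constant for $|X(T)|_2$ is a.s.\ infinite.
\end{theorem}

By \eqref{tail} and \eqref{cons}, in the conservative case there is a pathwise constant for $L^q(0,1;Y)$, $q<\infty$, with $\P(\C>\lambda)\le e^{-c\lambda^{2q}}$ for large $\lambda$. The exponent $2q$ is optimal.

\begin{theorem}\label{sharptail}
Let $P=-\Delta$ and $N=1$. There is a bounded, compactly supported, purely imaginary $\phi$ with the following property. If $p>2$, $q\ge2$ and $\frac2q=d(\frac12-\frac1p)$, every pathwise constant for $L^q(0,1;L^p)$ satisfies $\P(\C>\lambda)\ge e^{-C\lambda^{2q}}$ for large $\lambda$.
\end{theorem}

In the non-conservative case the log-normal tail of $e^{C\nu}$ is optimal too, since $\phi\equiv1$ gives $X(t)=e^{\beta(t)-t}S(t)X_0$.

\begin{remark}
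We do not know whether (H2) can be dropped for endpoint pairs. For these pairs alone, the rates between $(\log R)^{-1}$ and $(\log R)^{-1/2}$ remain undecided.
\end{remark}

\begin{remark}
A threshold of order $\log^{-1/2}$ is known for Skorokhod's diagonal equation. See Goldys and Peszat \cite{GP}, who also construct flows in Schatten classes. Theorem \ref{sharp}$(ii)$ shows that a $C_0$-group and one bounded noise operator need not generate a flow of bounded operators. This contradicts Theorem 2.3 of the cited arXiv version of \cite{GP}. The proof given there assumes the strong convergence of certain evolution systems built from Yosida approximations.
\end{remark}

We rescale only to remove $\phi_\infty$. For the rest of the noise we estimate operator-valued iterated integrals, as in \cite{CLO}. Local smoothing places the part of the noise in $|x|\le R$ in a Schatten class, with norm polynomial in $R$. The noncommutative Khintchine inequality then costs $\sqrt{\log R}$. At the critical rate, each of the scales $R=\exp(2^k)$ contributes $O(1)$. The key point is that these contributions are almost orthogonal (Lemma \ref{gauss}).

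Several later steps adapt known ideas: Lyons' extension theorem \cite{L98}, the transfer of free estimates through step functions \cite{KoT05}, the Whitney decomposition of \cite{CK01}, and the counting of intervals in \cite{CLL13}.

Section 3 contains the tools and Section 4 the homogeneous estimates. Theorem \ref{main} is proved in Section 5, and Theorems \ref{sharp} and \ref{sharptail} in Section 6. A compactness lemma is proved in the Appendix.

\section{Preliminary}

If $d\ge2$, put $\phi^\flat=\phi_\infty$. If $d=1$, put $\phi^\flat=\phi_-+(\phi_+-\phi_-)\vartheta$, where $\vartheta$ is smooth, $\vartheta=0$ for $x\le-1$ and $\vartheta=1$ for $x\ge1$. Set
\[
\psi=\phi-\phi^\flat,\qquad E_R=\{x:|\psi(x)|>\eta(R)\},\quad R\ge1 .
\]
Then $\psi$ is bounded. By (H1), either $E_R\subset\{|x|\le R\}$, or $P=-\Delta$ and $|E_R|\le CR^d$.

\begin{lemma}\label{compact}
Define $\T_R:L^2\oplus L^2(0,1;Y_0')\to L^2(0,1;L^2)$ by $\T_R(u(0),f)=1_{E_R}u$, where $\p_tu=iPu+f$. There is $r=r(m,d)\ge2$ such that $\|\T_R\|_{\Sch^r}\le CR^{3/2}$.
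\end{lemma}

The proof is in the Appendix. The exponent $r$ is fixed from now on.

Stochastic integrals of operators are formed vector by vector. The norm of such a random linear map is computed on a countable dense set of vectors and may be infinite. Where it is finite, the map extends to a bounded operator. The norm is convex and lower semicontinuous under vectorwise convergence, so the inequalities of Jensen and Fatou apply.

Let $G=\sum g_iA_i$, where the $g_i$ are independent standard real Gaussians and the $A_i$ are operators between Hilbert spaces. Its \emph{column} and \emph{row variances} are $\sum A_i^*A_i$ and $\sum A_iA_i^*$. Let $\sigma_p(G)$ be the larger of the $\Sch^p$ norms of their square roots, with the operator norm for $p=\infty$. A Wiener integral $\sum_j\int A_j\,d\beta_j$ is such a series, with variances $\sum_j\int A_j^*A_j\,ds$ and $\sum_j\int A_jA_j^*\,ds$. We use four standard facts.

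\smallskip
\noindent\emph{Noncommutative Khintchine inequality} \cite{LP86,B01}. For $2\le p<\infty$,
\begin{equation}\label{nck}
(\E\|G\|_{\Sch^p}^p)^{1/p}\le C\sqrt p\,\sigma_p(G).
\end{equation}

\noindent\emph{Gaussian concentration} \cite{LT91}. If $\xi$ is an integrable supremum of countably many centered jointly Gaussian variables of variance at most $v$, then $\P(\xi>\E\xi+\lambda)\le e^{-\lambda^2/2v}$.

\smallskip
\noindent\emph{Cotlar--Stein lemma} \cite[Chapter VII]{S93}. If $\|G_{j+n}^*G_j\|,\|G_{j+n}G_j^*\|\le\Gamma_n$ for all $j,n\ge0$, then every finite sum of the $G_j$ has norm at most $2\sum_n\Gamma_n^{1/2}$.

\smallskip
\noindent\emph{Decoupling.} If $\mathcal B$ is bilinear and $g'$ is an independent copy of $g=(g_i)$, then
\begin{equation}\label{dec}
\|\mathcal B(g,g)-\E\mathcal B(g,g)\|_\rho\le2\|\mathcal B(g',g)\|_\rho .
\end{equation}
Indeed, $\mathcal B(g,g)-\E\mathcal B(g,g)=\E[\mathcal B(g+g',g-g')\,|\,g]$, and $(g+g',g-g')$ has the law of $\sqrt2(g',g)$.

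\begin{lemma}\label{gauss}
Let $G_k$, $k\ge0$, be Gaussian series in the same variables $g_i$. Suppose that $\rho\ge2$ and $\sigma_{\rho2^k}(G_k)\le a2^{-k/2}$ for all $k$. Then
\[
\sup_K\Big\|\sum_{k\le K}G_k\Big\|_\rho\le C\sqrt\rho\,a .
\]
\end{lemma}

\begin{proof}
For a deterministic operator $M$,
\begin{equation}\label{ideal}
\sigma_p(GM)\le\sigma_\infty(G)\|M\|_{\Sch^p}.
\end{equation}
This is clear for the column variance. For the row variance, the map $H\mapsto\sum A_iHA_i^*$ has norm at most $\sigma_\infty(G)^2$ on trace class operators and on bounded operators, hence on $\Sch^{p/2}$.

Let $k=j+n$ and $p=\rho2^j$. By Cauchy--Schwarz, $\|\E G_k^*G_j\|\le\sigma_\infty(G_k)\sigma_\infty(G_j)$. Apply \eqref{dec}, then \eqref{nck} and \eqref{ideal} in $g'$, and then \eqref{nck} in $g$. Since $\sigma_\infty\le\sigma_p$, this gives
\[
\|G_k^*G_j\|_p\le Cp\,\sigma_\infty(G_k)\sigma_p(G_j)\le C\rho a^22^{-n/2}.
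\]
The same bound holds for $G_kG_j^*$.

If $\xi_j\ge0$ and $\E\xi_j^{\rho2^j}\le1$ for all $j$, splitting according to whether $\xi_j>2$ gives
\[
\E\sup_j\xi_j^\rho\le2^\rho+\sum_j2^{\rho-\rho2^j}\le3^\rho .
\]
Hence $\Gamma_n=\sup_j\max(\|G_{j+n}^*G_j\|,\|G_{j+n}G_j^*\|)$ satisfies $\|\Gamma_n\|_{L^\rho(\Omega)}\le C\rho a^22^{-n/2}$. The Cotlar--Stein lemma finishes the proof.
\end{proof}

\section{Homogeneous estimates}

In this section all intervals lie in $[0,1]$. Put $B_j(s)=S(-s)\psi_jS(s)$. Let $V(t,s)$ be the solution map of $dv=\sum_jB_jv\,d\beta_j$, and let
\[
Z(t,s)=\sum_j\int_s^tB_j\,d\beta_j .
\]
For $I=[a,b]$ we write $V(I)=V(b,a)$, $Z(I)=Z(b,a)$ and
\[
(\Z_If)(t)=S(t)Z(t,a)f,\qquad t\in I .
\]
Replacing $\psi$ by $\bar\psi$ turns $Z$ into $Z^*$, and $\Z_I$ into an operator $\bar\Z_I$. All the estimates below also hold for these. Given $\rho\ge10r$, set
\[
\alpha=\frac12-\frac r{2\rho}\ge\frac9{20}.
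\]
The constants in the next two lemmas do not depend on $\rho$.

\begin{lemma}\label{first}
Let $M:I\to\mathcal L(L^2)$ be a deterministic step function with at most $n$ steps and $\|M(s)\|\le1$. Then
\[
\Big\|\sum_j\int_IB_jM\,d\beta_j\Big\|_\rho\le C\sqrt\rho\,|I|^\alpha n^{r/2\rho}.
\]
Moreover, as a map from $L^2$ to $L^2(I;Y_0)$, $\|\Z_I\|_\rho\le C\sqrt\rho\,|I|^\alpha$.
\end{lemma}

\begin{proof}
Let $R_k=\exp(2^k)$. Let $\psi^k$ be the restriction of $\psi$ to $E_{R_k}\setminus E_{R_{k-1}}$, with $E_{R_{-1}}=\emptyset$. Then $\psi=\sum_k\psi^k$, and $|\psi^k|\le C2^{-k/2}$ by (H1). Let $G_k$ be the integral formed with $\psi^k$, and put
\[
H_k=\int_0^1S(-s)1_{E_{R_k}}S(s)\,ds .
\]
The row variance of $G_k$ is at most $C2^{-k}H_k$. Its column variance is at most $C2^{-k}\sum_iM_i^*H_kM_i$, where the $M_i$ are the values of $M$. Lemma \ref{compact} gives $\|H_k\|_{\Sch^{r/2}}\le CR_k^3$. Together with the trivial bound in operator norm, we get
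\begin{equation}\label{var}
\sigma_r(G_k)\le C2^{-k/2}(nR_k^3)^{1/2},\qquad \sigma_\infty(G_k)\le C2^{-k/2}|I|^{1/2}.
\end{equation}
For $p=\rho2^k$ we have $R_k^{r/p}\le e$, and so
\[
\sigma_p(G_k)\le\sigma_\infty(G_k)^{1-r/p}\sigma_r(G_k)^{r/p}\le C2^{-k/2}|I|^\alpha n^{r/2\rho}.
\]
The series $\sum G_k$ converges vectorwise in $L^2(\Omega)$, so Lemma \ref{gauss} proves the first claim.

Next, $\Lambda\Z_I=\sum_j\int_IO_sB_j(s)\,d\beta_j(s)$, where $(O_sf)(t)=1_{t>s}\Lambda S(t)f$. By (H0), the maps $O_s:L^2\to L^2(I;L^2)$ are uniformly bounded. The column variance of the $k$-th piece is thus at most $C2^{-k}H_k$. For $g\in L^2(I;L^2)$, extended by zero, the function
\[
u(s)=S(s)O_s^*g=\int_s^1S(s-t)\Lambda^*g(t)\,dt
\]
solves $\p_su=iPu-\Lambda^*g$. So the quadratic form of the row variance at $g$ is at most $C2^{-k}\|\T_{R_k}(O_0^*g,-\Lambda^*g)\|^2$. Hence \eqref{var} holds with $n=1$, and we conclude as before.
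\end{proof}

Let $V_n(I)$ be the $n$-th iterated It\^o integral of $Z$ over $I$, so that $V_1=Z$. We have $\E|V_n(I)f|_2^2\le(C|I|)^n|f|_2^2/n!$ and $V(I)f=\sum_{n\ge0}V_n(I)f$. Put $Q_I=\sum_j\int_IB_j^*B_j\,ds$.

\begin{lemma}\label{dyson}
For $n\ge1$ and $l\ge0$,
\begin{gather}
\|V_n(I)\|_\rho\le(C\sqrt\rho\,|I|^\alpha)^n,\label{Vn}\\
\Big\|\sum_{I'\in\D_l(I)}Z(I')^*Z(I')-Q_I\Big\|_\rho\le C\rho|I|^{2\alpha}2^{-l/3}.\label{qv}
\end{gather}
\end{lemma}

\begin{proof}
Lemma \ref{first} gives \eqref{Vn} for $n=1$. Therefore
\begin{equation}\label{max}
\Big\|\max_{I'\in\D_l(I)}\|Z(I')\|\Big\|_{L^\rho(\Omega)}\le C\sqrt\rho\,|I|^\alpha2^{l(1/\rho-\alpha)}.
\end{equation}
Decoupling turns the operator in \eqref{qv} into $\sum_j\int_IB_j^*M\,d\beta_j'$, where $M=Z(I')$ on $I'$ and $\beta'$ is independent of $\beta$. Apply Lemma \ref{first} conditionally on $\beta$, and then \eqref{max}. As $\frac r{2\rho}+\frac1\rho-\alpha<-\frac13$, we obtain \eqref{qv}.

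For $n\ge2$, iterating Chen's relation $V_n(I)=\sum_{i=0}^nV_i(I^+)V_{n-i}(I^-)$ gives
\begin{equation}\label{chen}
V_n(I)=\sum_{l\ge0}\ \sum_{I'\in\D_l(I)}\ \sum_{0<i<n}V_i(I'^+)V_{n-i}(I'^-).
\end{equation}
Indeed, the remainder $\sum_{I'\in\D_L(I)}V_n(I')f$ has second moment $O(2^{L(1-n)})$.

For $n=2$, the $l$-th term is $\sum_j\int_IB_jM\,d\beta_j$, with $M=Z(I'^-)$ on $I'^+$ and $M=0$ on $I'^-$. Condition on the increments over the left halves. As in the proof of \eqref{qv}, this term has norm at most $C\rho|I|^{2\alpha}2^{-l/3}$. This proves \eqref{Vn} for $n=2$.

Finally, let $a_n=\sup_I\|V_n(I)\|_\rho(\sqrt\rho\,|I|^\alpha)^{-n}$. The two factors in \eqref{chen} are independent and $3\alpha>1$. So for $n\ge3$,
\[
a_n\le\sum_{l\ge0}2^{l(1-3\alpha)}\sum_{0<i<n}a_ia_{n-i}\le C\sum_{0<i<n}a_ia_{n-i}.
\]
Comparison with the Catalan numbers gives $a_n\le C^n$.
\end{proof}

\begin{lemma}\label{spacetime}
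Let $(q,Y)\in\A$, and regard $\Z_I$ as a map from $L^2$ to $L^q(I;Y)$. Then
\[
\P\big(\|\Z_I\|>C|I|^{9/20}+\lambda\big)\le e^{-c\lambda^2/|I|},\qquad\lambda>0 .
\]
\end{lemma}

\begin{proof}
For $t\in I$, let $t_l$ be the left endpoint of the interval of $\D_l(I)$ containing $t$. Put $(\Z^lf)(t)=S(t)Z(t,t_l)f$, so that $\Z^0=\Z_I$. By (H0),
\begin{equation}\label{level}
\|(\Z^{l-1}-\Z^l)f\|_{L^q(I;Y)}\le C\big\|(|Z(I')f|_2)_{I'\in\D_l(I)}\big\|_{\ell^q}.
\end{equation}
Let $|f|_2=1$, and replace $d\beta$ by $h\,ds$ in $\Z^lf$, where $h\in L^2(I;\ell^2)$. By (H0), the result has norm at most $C|I'|^{1/2}\|h\|_{L^2(I')}$ on each $I'\in\D_l(I)$. Since $q\ge2$, it follows that
\begin{equation}\label{weak}
\E\Big|\int_I\<\Z^lf,y\>\,dt\Big|^2\le C2^{-l}|I|\qquad\text{if }\|y\|_{L^{q'}(I;Y')}\le1 .
\end{equation}
By \eqref{weak} with $l=0$ and Gaussian concentration, it suffices to prove $\E\|\Z_I\|\le C|I|^{9/20}$.

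For $(2,Y_0)$ this is in Lemma \ref{first}. For $q>2$, fix $\rho$ with $\frac1q+\frac1\rho<\alpha$, and sum \eqref{level} over $l$ using \eqref{max}.

Now let $(2,Y)$ be an endpoint pair, and write $Q=Q_I$. For every $R\ge1$,
\[
|Q^{1/2}f|_2=\big\||\psi|S(\cdot)f\big\|_{L^2(I;L^2)}\le\eta(R)|I|^{1/2}|f|_2+C\|\T_R(f,0)\|.
\]
So $Q$ is compact, and the $n$-th eigenvalue of $Q^{1/2}$ is at most $\eta(R)|I|^{1/2}+CR^{3/2}n^{-1/r}$. Let $\Pi_l$ project onto the first $\lfloor2^{l/2}\rfloor$ eigenvectors, let $\Pi_{-1}=0$, and put $s_l=\|Q^{1/2}(1-\Pi_{l-1})\|$. Choosing $R=2^{l/6r}$, and noting that $s_l\le C|I|^{1/2}$, we get
\[
s_l\le|I|^{1/2}\eta(2^{l/6r})+C\min(|I|^{1/2},2^{-l/4r}).
\]
Thus $\sum_ls_l\le C|I|^{9/20}$ by (H2). Checking on eigenvectors gives the identity
\[
\Z^0=\sum_{l\ge0}\Z^l(\Pi_l-\Pi_{l-1})+\sum_{l\ge1}(\Z^{l-1}-\Z^l)(1-\Pi_{l-1});
\]
all its terms vanish on $\ker Q$. By \eqref{level}, and \eqref{qv} with $\rho=10r$,
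\[
\E\|(\Z^{l-1}-\Z^l)(1-\Pi_{l-1})\|\le C\big(s_l+|I|^{9/20}2^{-l/6}\big).
\]
The space $L^2(I;Y)$ has type $2$, so (H0) gives
\[
\E\|\Z^lf\|_{L^2(I;Y)}^2\le C\sum_j\int_I|B_jf|_2^2\,ds=C\<Qf,f\>.
\]
The unit sphere of the range of $\Pi_l-\Pi_{l-1}$ has a $\frac12$-net with at most $\exp(C2^{l/2})$ points. Gaussian concentration with \eqref{weak}, and a union bound over the net, give
\[
\E\|\Z^l(\Pi_l-\Pi_{l-1})\|\le C\big(s_l+|I|^{1/2}2^{-l/4}\big).
\]
Summing over $l$ completes the proof.
\end{proof}

Let $J=[0,\delta]$ and $\ve_l=2^{-2l/5}$. Let $\G_J$ be the event that, for all $l\ge0$, all $I\in\D_l(J)$ and all pairs in $\A$,
\[
\|Z(I)\|,\ \|\Z_I\|,\ \|\bar\Z_I\|\le\ve_l,\qquad\|V(I)-1-Z(I)\|\le\ve_l^2 .
\]

\begin{proposition}\label{hom}
For small $\delta$, $\P(\G_J^c)\le e^{-c/\delta}$. On $\G_J$, the operators $V(t,s)$, $0\le s\le t\le\delta$, form a norm continuous evolution family bounded by $C$. Moreover, for $I=[a,b]\in\D_k(J)$ and all $f\in L^2$,
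\begin{equation}\label{homest}
\|S(t)(V(t,a)-1)f\|_{\X(I)}+\|S(t)(V(b,t)^*-1)f\|_{\X(I)}\le C\ve_k|f|_2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $I\in\D_l(J)$ and $\rho=c_12^{l/5}/\delta$, so that $\rho|I|=c_1\ve_l^2$. For small $\delta$ we have $\rho\ge\max(10r,\log(1/|I|))$, hence $|I|^\alpha\le e^{r/2}|I|^{1/2}$. If $c_1$ was chosen small, \eqref{Vn} gives $\|V_n(I)\|_\rho\le(\ve_l/4)^n$. In particular $V(I)$ is a.s.\ bounded. By Markov's inequality and Lemma \ref{spacetime}, the conditions on $I$ fail with probability at most $C\exp(-c2^{l/5}/\delta)$. Summing over $I$ and $l$ gives the first claim.

An interval $[s,t]\subset J$ with dyadic endpoints is a union of nonoverlapping dyadic intervals, at most two from each generation. So on $\G_J$,
\[
\|Z(t,s)\|+\|V(t,s)-1\|\le C\big((t-s)/\delta\big)^{2/5}.
\]
Hence $Z$ and $V$ extend continuously to all $s\le t$.

To prove \eqref{homest}, define $t_l$ with respect to $\D_l(J)$. For $l\ge k$ put $A_l(t)=(1+Z(t,t_l))V(t_l,a)$. Then $A_l(t)\to V(t,a)$ uniformly, and $S(t)(A_k(t)-1)=\Z_I$. For $I'\in\D_{l-1}(J)$ contained in $I$, the difference $A_l-A_{l-1}$ vanishes on $I'^-$. On $I'^+$ it equals
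\[
\Big[V(I'^-)-1-Z(I'^-)+Z(t,t_l)\big(V(I'^-)-1\big)\Big]V(t_{l-1},a).
\]
By (H0) and the bound on $\Z_{I'^+}$, we get $\|S(t)(A_l-A_{l-1})f\|_{\X(I'^+)}\le C\ve_l^2|f|_2$. All time exponents are at least $2$. So the first term of \eqref{homest} is at most
\[
C\Big(\ve_k+\sum_{l>k}2^{(l-k)/2}\ve_l^2\Big)|f|_2\le C\ve_k|f|_2 .
\]

For the second term, use the right endpoints $t^l$ and $A_l(t)=(1+Z(t^l,t)^*)V(b,t^l)^*$. The computation is the same with the two halves exchanged. The required bound for $S(t)Z(t^l,t)^*$ follows from $Z(t^l,t)^*=Z(t^l,t_l)^*-Z(t,t_l)^*$ and the bounds on $Z$ and $\bar\Z$.
\end{proof}

\section{Proof of main results}

We first add a forcing term and restore $\phi^\flat$ and $\mu$ on a short interval.

\begin{proposition}\label{local}
There are $\delta_0,c,C_1>0$ with the following property. Every interval $J=[a,b]$ of length $\delta\le\delta_0$ has an event $\mathcal E_J$, determined by the increments of $\beta$ on $J$, with $\P(\mathcal E_J^c)\le e^{-c/\delta}$. Every solution of the equation in \eqref{eq} on $J$ satisfies, a.s.\ on $\mathcal E_J$,
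\begin{equation}\label{locest}
\|X\|_{\X(J)}\le C_1\big(|X(a)|_2+\|F\|_{\X'(J)}\big).
\end{equation}
\end{proposition}

\begin{proof}
By translation in time we may take $J=[0,\delta]$.

\emph{Step 1.} Let $du=(iPu+f)\,dt+\sum_j\psi_ju\,d\beta_j$, with $f\in\X'(J)$ adapted. We claim that, a.s.\ on $\G_J$,
\begin{equation}\label{red}
\|u\|_{\X(J)}\le C\big(|u(0)|_2+\|f\|_{\X'(J)}\big).
\end{equation}
The process $v=S(-t)u$ solves $v=g+\sum_j\int_0^\cdot B_jv\,d\beta_j$, where $g(t)=u(0)+\int_0^tS(-s)f\,ds$. By stopping and Gronwall's inequality, the map $g\mapsto v$ on adapted processes is continuous for uniform convergence in probability. Replacing $f$ by $e^{\ve\Delta}f$, we may therefore assume that $f$, and the terms of its decompositions in $\X'(J)$, lie in $L^1(J;L^2)$.

If $g(t)$ is replaced by $g(t_l)$, the solution at a dyadic time $t$ is
\[
V(t,0)u(0)+\sum_{[s,s']\in\D_l(J),\ s'\le t}V(t,s')\big(g(s')-g(s)\big).
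\]
Letting $l\to\infty$, we find that a.s.\ on $\G_J$,
\[
u(t)=S(t)V(t,0)u(0)+\int_0^tS(t-s)f\,ds+\int_0^tS(t)(V(t,s)-1)S(-s)f\,ds .
\]
The first two terms are controlled by \eqref{homest} and (H0).

We estimate the third term pathwise from $L^{q_2'}(J;Y_2')$ to $L^{q_1}(J;Y_1)$, for any two pairs in $\A$. Up to a null set, $\{s<t\}$ is the disjoint union of the squares $I^-\times I^+$, with $I\in\D_l(J)$ and $l\ge0$. Let $\tau$ be the midpoint of $I$, and set
\[
h_I=\int_{I^-}S(-s)f\,ds,\qquad k_I=\int_{I^-}(V(\tau,s)-1)S(-s)f\,ds .
\]
By duality, (H0) and \eqref{homest} give $|h_I|_2+\ve_l^{-1}|k_I|_2\le C\|f\|_{L^{q_2'}(I^-;Y_2')}$. The square contributes
\[
1_{I^+}(t)\,S(t)\big[(V(t,\tau)-1)(h_I+k_I)+k_I\big],
\]
whose norm in $L^{q_1}(I^+;Y_1)$ is at most $C\ve_l\|f\|_{L^{q_2'}(I^-;Y_2')}$. Since $q_1\ge2\ge q_2'$, generation $l$ contributes an operator of norm at most $C\ve_l$. Summing over $l$ proves \eqref{red}.

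\emph{Step 2.} Let $\Phi(t,x)=\sum_j\phi_j^\flat(x)\beta_j(t)$, and write $\phi_\pm=\phi_\infty$ if $d\ge2$. For a small constant $\ve_*$, define
\[
\mathcal E_J=\G_J\cap\Big\{\max_\pm\sup_{t\in J}\Big|\sum_j\phi_{\pm,j}\beta_j(t)\Big|\le\ve_*\Big\}.
\]
Then $\P(\mathcal E_J^c)\le e^{-c/\delta}$ for small $\delta$. On $\mathcal E_J$, multiplication by $e^{\pm\Phi}$ has norm at most $C$ on $\X(J)$ and on $\X'(J)$.

Almost surely $X\in C(J;L^2)\cap L^2(J;Y_0)$. This follows from the mild formulation, (H0), and It\^o's isometry in $L^2(J;Y_0)$, after stopping $|X|_2$. By It\^o's formula, $u=e^{-\Phi}X$ solves the equation of Step 1 with
\[
f=e^{-\Phi}F+ie^{-\Phi}[P,e^\Phi]u+\Big(\frac12\sum_j(\phi_j^\flat)^2-\sum_j\phi_j^\flat\phi_j-\mu\Big)u .
\]
(Weak and mild solutions agree because $\mathscr S$ is a core for $P$.) The last term has norm at most $C\delta\|u\|_{L^\infty(J;L^2)}$ in $L^1(J;L^2)$.

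The commutator vanishes if $d\ge2$. If $d=1$, it is a differential operator of order $m-1$ with coefficients supported in $[-1,1]$. On $\mathcal E_J$ these coefficients are $O(\ve_*)$ in each $C^k$, so the operator has norm $O(\ve_*)$ from $Y_0$ to $Y_0'$. For small $\ve_*$ and $\delta_0$, both terms are absorbed by the left side of \eqref{red}. This gives \eqref{locest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Call a dyadic subinterval $J$ of $[0,T]$ \emph{good} if $|J|\le\delta_0$ and $\mathcal E_J$ occurs, and \emph{bad} otherwise. Let $N_l$ be the number of bad intervals in $\D_l([0,T])$, and put
\[
\nu=1+\sum_{l\ge0}N_l .
\]
Starting from $[0,T]$ and bisecting bad intervals, we obtain a partition into at most $\nu$ good intervals.

Let $n\ge CT$ with $C$ large, and choose $k$ with $2^k\le n/2<2^{k+1}$. Then $1+\sum_{l<k}N_l\le n/2$. So $\nu>n$ forces
\[
N_{k+i}\ge M_i:=\lceil2^{-i/2}n/8\rceil\quad\text{for some }i\ge0 .
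\]
The intervals of generation $k+i$ are bad independently, each with probability at most $\pi_i=\exp(-c2^in/T)$. Hence
\[
\P(N_{k+i}\ge M_i)\le\Big(\frac{e2^{k+i}\pi_i}{M_i}\Big)^{M_i}\le(4e2^{3i/2}\pi_i)^{M_i}\le\exp(-c'2^{i/2}n^2/T).
\]
Summing over $i$ gives \eqref{tail}.

$(i)$ Iterating \eqref{locest} along the partition gives \eqref{est}. In the conservative case, split $X$ on a good interval $J=[a,b]$ into the homogeneous solution with datum $X(a)$ and the solution with zero datum. The first keeps its mass, so $|X(b)|_2\le|X(a)|_2+C_1\|F\|_{\X'(J)}$. Using \eqref{locest} once more and summing in $\ell^{q_1}$, we get
\[
\|X\|_{L^{q_1}(0,T;Y_1)}\le C\nu^{1/q_1}\Big(|X_0|_2+\sum_J\|F\|_{\X'(J)}\Big).
\]
By H\"older's inequality, the sum is at most $\nu^{1/q_2}\|F\|_{L^{q_2'}(0,T;Y_2')}$, and also at most $\nu^{1/2}\|F\|_{\X'(0,T)}$. This proves $(i)$.

$(ii)$ Multiplication by $\phi$ and by $\mu$ is now bounded on $H^1$, so $X\in C([0,T];H^1)$. The vector $(X,\nabla X)$ solves a system of the form \eqref{eq}, with a bounded matrix in place of $\mu$ and with noise coefficients
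\[
\phi_j^\flat\,{\rm Id}+\Psi_j,\qquad\Psi_j=\begin{pmatrix}\psi_j&0\\ \nabla\phi_j&\psi_j\,{\rm Id}\end{pmatrix}.
\]
The proof of Proposition \ref{local} uses only that $\phi^\flat$ is scalar, together with pointwise bounds on $\sum\Psi_j^*\Psi_j$ and $\sum\Psi_j\Psi_j^*$. It therefore applies to the system. Defining $\nu$ by the events for the system gives the bound $e^{C\nu}$.

In the conservative case, the homogeneous solution with datum $(0,\nabla X(a))$ keeps its mass. So on a good interval,
\[
|\nabla X(b)|_2\le|\nabla X(a)|_2+C\big(|X(a)|_2+\|F\|_{\X'(J)}+\|\nabla F\|_{\X'(J)}\big).
\]
Thus $\sup_t|\nabla X(t)|_2$ is at most $C\nu^{3/2}$ times the norm of the data. Summing \eqref{locest} over the partition gives the constant $C\nu^2$.
\end{proof}

\section{Optimality}

Here $P=-\Delta$, $N=1$ and $F=0$. For a real $h\in L^2(0,T)$, put
\[
L_h=\exp\Big(\int_0^Th\,d\beta-\frac12\|h\|_{L^2}^2\Big),\qquad\Q_h=L_h\P .
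\]
Under $\Q_h$, $\tilde\beta=\beta-\int_0^\cdot h\,ds$ is a Brownian motion. Also $\E L_h^2=\exp\|h\|_{L^2}^2$. The next lemma says that under $\Q_h$ the solution stays correlated with any approximate solution of a deterministic equation.

\begin{lemma}\label{test}
Let $w\in C^1([0,T];L^2)\cap C([0,T];H^2)$ with $|w(0)|_2=1$, and let $X_0=w(0)$. Put
\[
\ve=\|(\p_t+i\Delta+h\bar\phi)w\|_{L^1L^2}+\|\mu w\|_{L^1L^2}+\|\phi w\|_{L^2L^2}.
\]
Then for $\lambda\ge1$,
\[
\Q_h\Big(\sup_t|X(t)|_2\le\lambda,\ \inf_t|\<X(t),w(t)\>|<\tfrac12\Big)\le4\lambda\ve .
\]
\end{lemma}

\begin{proof}
We have
\[
d\<X,w\>=\<X,(\p_t+i\Delta+h\bar\phi-\mu)w\>\,dt+\<X,\bar\phi w\>\,d\tilde\beta .
\]
Stop when $|X|_2$ exceeds $\lambda$. By Doob's inequality, the supremum of $|\<X,w\>-1|$ up to that time has $\Q_h$-mean at most $2\lambda\ve$. Now apply Markov's inequality.
\end{proof}

A wave moving at high speed through a periodic coefficient resonates with one Fourier mode of the white noise. A region of size $R$ accommodates $R^{1/2}$ different speeds, and one of the corresponding modes has size about $\sqrt{\log R}$. This mode traps or amplifies the wave. The following proof makes this precise.

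\begin{proof}[Proof of Theorem \ref{sharp}]
\emph{The coefficient.} Choose $R_n>1$ with $R_{n+1}\ge4R_n$ and
\[
a_n:=n^7(\log R_n)^{-1/2}\le\min\big(\eta(R_n)/d,\,1/n\big).
\]
In particular $\log R_n\ge n^{16}$. Let $0\le\chi\le1$ be smooth, supported in $\{\frac14<|x|<1\}$, and equal to $1$ on $\{\frac13\le|x|\le\frac23\}$. Define
\[
\gamma(x)=\sum_na_n\chi(x/R_n)c_n(x),\qquad c_n(x)=\sum_{k=1}^d\cos(x_k/n).
\]
The supports are disjoint and $\eta$ is nonincreasing, so $\gamma$ has the stated bounds. Let $\phi=\kappa\gamma$ with $\kappa\in\{i,1\}$.

\emph{Changes of measure.} Fix $T$ and let $n$ be large. Put $R=R_n$ and $M=\lceil R^{1/2}\rceil$, and let $K$ be real with $|K|\le2n^6$. For $M<j\le2M$, set
\[
\theta_j=2\pi j/T,\qquad h_j(t)=2Ka_n^{-1}\cos\theta_jt .
\]
The $h_j$ are orthogonal, so the $L_{h_j}$ are independent. Moreover $\|h_j\|_{L^2}^2\le8Tn^{-2}\log R$. Thus $M^{-1}\sum_jL_{h_j}$ has mean $1$ and variance at most $R^{8T/n^2-1/2}$, which tends to $0$. For every event $A$ we obtain
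\begin{equation}\label{mix}
\P(A)\le\max_j\Q_{h_j}(A)+o(1),\qquad n\to\infty .
\end{equation}

\emph{Test functions.} Fix $j$, and write $\theta=\theta_j$ and $h=h_j$. Choose $x^0\in(2\pi n\mathbb Z)^d$ with $|x^0|=R/2+O(n)$. Put $v=n\theta(1,\dots,1)$ and $y=x-x^0-vt$. Since $|v|T=O(nR^{1/2})$, for $|y|\le R/10$ we have $\gamma(x)=a_nc_n(x)$ and
\[
h(t)\gamma(x)=Kc_n(y)+\p_t\zeta(t,y),\qquad\zeta(t,y)=K\int_0^t\sum_k\cos(y_k/n+2\theta s)\,ds .
\]
The function $\zeta$ and its first two $y$-derivatives are $O(n^6R^{-1/2})$.

Let $z(t,y)$ be smooth in $t$ with values in $\mathscr S$, and suppose that $|z(0)|_2=1$, $|\<y\>z|_2\le C$ and $|\nabla z|_2\le Cn$. Set
\[
w(t,x)=e^{-iv\cdot x/2+it|v|^2/4}\,e^{-\bar\kappa\zeta(t,y)}z(t,y).
\]
On $|y|>R/10$, the $L^2$ norm of $z$ is $O(R^{-1})$, while $h\gamma$, $Kc_n$ and $\p_t\zeta$ are $O(\sqrt{\log R})$. By Galilean invariance, the quantity $\ve$ of Lemma \ref{test} therefore satisfies, uniformly in $j$,
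\begin{equation}\label{res}
\ve\le C\|(\p_t+i\Delta+\bar\kappa Kc_n)z\|_{L^1L^2}+O\big(a_n+n^7R^{-1/2}+R^{-1}\sqrt{\log R}\big).
\end{equation}
The second term tends to $0$.

$(i)$ Let $\kappa=i$ and $K=-2n^6$. Then $Kc_n(y)=-2dn^6+n^4|y|^2+O(n^2|y|^4)$. Take the ground state of the harmonic oscillator,
\[
z(t,y)=e^{it(dn^2-2dn^6)}\pi^{-d/4}n^{d/2}e^{-n^2|y|^2/2}.
\]
The first term in \eqref{res} is $O(n^{-2})$, and $|X|_2\equiv1$. By Lemma \ref{test}, with $\Q_h$-probability $1-o(1)$,
\[
|X(t)|_{L^p}\ge\frac1{2|w(t)|_{L^{p'}}}=c\,n^{d(1/2-1/p)}\qquad\text{for all }t\in[0,T].
\]
So any pathwise constant satisfies $\max_j\Q_{h_j}(\C\le\lambda)\to0$ for each $\lambda$. By \eqref{mix}, $\P(\C\le\lambda)=0$.

$(ii)$ Let $\kappa=1$ and $\lambda\in\mathbb N$, and fix $K>0$ with $e^{KdT}>4\lambda$. Take $z(t)=e^{-Kdt}e^{-it\Delta}z_0$, where $z_0$ is a fixed normalized Gaussian. Since $|c_n(y)-d|\le|y|^2/n^2$, the first term in \eqref{res} is again $O(n^{-2})$. For large $n$ we have $|w(T)|_2\le2e^{-KdT}$, so $|X(T)|_2\le\lambda$ implies $|\<X(T),w(T)\>|<\frac12$. Lemma \ref{test} gives
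\[
\Q_h\Big(\sup_t|X(t)|_2\le\lambda\Big)=o(1).
\]
Enumerate as $X_1,X_2,\dots$ the solutions obtained for all $\lambda,n,j$. By \eqref{mix}, $\sup_i\sup_{t\le T}|X_i(t)|_2=\infty$ almost surely.

It remains to pass to the fixed time $T$. For $\lambda>1$, let $\tau_k$ be the first time at which one of $|X_1|_2,\dots,|X_k|_2$ equals $\lambda^2$. Then $\P(\tau_k\le T)\to1$. Since $d|X_i|_2^2=2\<\gamma X_i,X_i\>\,d\beta$, each $\log|X_i|_2$ is an It\^o process with coefficients bounded uniformly in $i$. Apply Markov's inequality to its increment on $[\tau_k,T]$, for the index selected at time $\tau_k$, and let $k\to\infty$. This gives
\[
\P\Big(\sup_i|X_i(T)|_2\le\lambda\Big)\le C/\log\lambda .
\]
Letting $\lambda\to\infty$ proves $(ii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharptail}]
Let $\varphi=ce^{-\<y\>}$ with $|\varphi|_2=1$. The function $U=\Delta\varphi/\varphi$ is real and bounded. Let $x_n=(2^{-n/2},0,\dots,0)$. The balls $\{|x-x_n|<2^{-n/2}/10\}$, $n\ge1$, are disjoint. Put $\phi(x)=iU(2^n(x-x_n))$ on the $n$-th ball, and $\phi=0$ elsewhere.

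Apply Lemma \ref{test} on $[0,\tau]$, $\tau\le1$, with
\[
h\equiv4^n,\qquad w(t,x)=2^{nd/2}\varphi(2^n(x-x_n)).
\]
The function $(i\Delta+h\bar\phi)w$ vanishes on the $n$-th ball, and its $L^2$ norm is $O(4^n\exp(-c2^{n/2}))$. Hence $\ve\le C\sqrt\tau+o(1)$. Fix $\tau$ so small that $4\ve\le\frac12$ for large $n$. With $\Q_h$-probability at least $\frac12$, we then have
\[
|X(t)|_{L^p}\ge c2^{nd(1/2-1/p)}=c4^{n/q}\qquad\text{for all }t\le\tau .
\]
So the event $A=\{\C\ge c\tau^{1/q}4^{n/q}\}$ has $\Q_h(A)\ge\frac12$. By Cauchy--Schwarz,
\[
\P(A)\ge\Q_h(A)^2/\E L_h^2\ge\tfrac14e^{-16^n\tau}.
\]
Take the least $n$ with $c\tau^{1/q}4^{n/q}>\lambda$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{compact}]
Let $r_0=(2m+1)(d+2)$. We first show that
\begin{equation}\label{T0}
\|\T_R(\cdot,0)\|_{\Sch^{r_0}}\le CR^{3/2}.
\end{equation}

Suppose that $E_R\subset\{|x|\le R\}$. Let $\chi\in C_c^\infty(\{|y|<2\})$ equal $1$ on the unit ball. For $u=S(t)u_0$, put $w(t,y)=R^{d/2}\chi(y)u(t,Ry)$, regarded as a function on $(0,1)\times(\R/2\pi\mathbb Z)^d$. Local smoothing and the equation give
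\[
\|w\|_{L^2H^{1/2}}+\|\p_tw\|_{L^2H^{-m}}\le CR^{3/2}|u_0|_2 .
\]
Let $w_{n,\xi}$ be the coefficients of $w$ in the basis $\cos(\pi nt)e^{i\xi\cdot y}$, $n\ge0$, $\xi\in\mathbb Z^d$. Then
\[
\sum_{n,\xi}(n+\<\xi\>)^{\frac2{2m+1}}|w_{n,\xi}|^2\le C\sum_{n,\xi}\big(\<\xi\>+n^2\<\xi\>^{-2m}\big)|w_{n,\xi}|^2\le CR^3|u_0|_2^2 .
\]
So $\T_R(\cdot,0)$ factors, with bound $CR^{3/2}$, through the diagonal operator with entries $(n+\<\xi\>)^{-1/(2m+1)}$. That operator belongs to $\Sch^{r_0}$, and \eqref{T0} follows.

Suppose instead that $P=-\Delta$ and $|E_R|\le CR^d$. Frank, Lewin, Lieb and Seiringer \cite[Theorem 2]{FLLS} proved that
\[
\Big\|\int_\R S(-t)U(t,x)S(t)\,dt\Big\|_{\Sch^{d+2}}\le C\|U\|_{L^{1+d/2}(\R^{1+d})}.
\]
Taking $U=1_{(0,1)\times E_R}$ gives $\|\T_R(\cdot,0)\|_{\Sch^{2d+4}}\le CR$, which implies \eqref{T0}.

For the forcing term, decompose $\{s<t\}$ into dyadic squares:
\[
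\T_R(0,f)=\sum_{l\ge0}\ \sum_{I\in\D_l([0,1])}1_{I^+}(t)1_{E_R}S(t)\int_{I^-}S(-s)f(s)\,ds .
\]
Generation $l$ is an orthogonal sum of $2^l$ blocks. By (H0) and \eqref{T0}, each block has operator norm at most $C2^{-l/2}$ and $\Sch^{r_0}$ norm at most $CR^{3/2}$. With $r=r_0+4$, the $\Sch^r$ norm of generation $l$ is therefore at most
\[
C\big(2^l\,2^{-2l}R^{3r_0/2}\big)^{1/r}\le C2^{-l/r}R^{3/2}.
\]
Summing over $l$ completes the proof.
\end{proof}

\end{document}
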